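# Girard's functor Λ and Päppinghaus's functor 𝕁 over RCA₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilera, Freund and Weiermann proved that Π¹₁-comprehension is equivalent to the totality of Päppinghaus's functor 𝕁 over the set theory ATR₀^set. We represent 𝕁 by a computable term system and lower the base theory to RCA₀. We also represent Girard's functor Λ in second-order arithmetic, as a decidable suborder of a Bachmann–Howard fixed point. We then prove over RCA₀ that the totality of Λ is equivalent to Π¹₁-comprehension, as Girard claimed around 1980.

## 1. Introduction

### The two hierarchies

Every dilator is a sum of connected dilators. If $E\ne1$ is connected, Girard's separation of variables yields dilators $\{E\}^y=\sum_{z<y}E_z$ (see Section 2). The functor of Päppinghaus [P], in the form used in [AFW], is given by

$$\mathbb J(0,\gamma)=\gamma,\qquad \mathbb J(D+1,\gamma)=\mathbb J(D,\gamma)+1,\qquad \mathbb J\Big(\sum_{i<\lambda}D_i,\gamma\Big)=\sup_{\nu<\lambda}\mathbb J\Big(\sum_{i<\nu}D_i,\gamma\Big),$$

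$$\mathbb J(D+E,\gamma)=\alpha+\mathbb J(D+\{E\}^\alpha,\gamma)\quad\text{with }\alpha=\mathbb J(D,\gamma).$$

Here $\lambda$ is a limit and $E\neq1$ is connected.

Girard's functor Λ [G1] uses products of normal functions. The empty product is the identity, and $\prod_{i<\nu+1}f_i=(\prod_{i<\nu}f_i)\circ f_\nu$. A product of limit length enumerates the intersection of the ranges of the shorter products. For a normal function $B$, define normal functions $\Lambda^B_D$ by

$$\Lambda^B_1=B,\qquad \Lambda^B_{\sum_iD_i}=\prod_i\Lambda^B_{D_i},\qquad \Lambda^B_E(y)=\Big(\prod_{z<y}\big(1+\Lambda^B_{E_z}\big)\Big)(0).\tag{Λ}$$

Put $\Lambda D(x,y)=\Lambda^B_D(y)$ for $B(y)=x+y$. Presentations of Λ vary. In this paper Λ means the hierarchy defined by (Λ), with the action on morphisms provided by our term system. We allow general $B$ in order to cover variants such as $B(y)=2^y$.

### Previous results

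The best previous result on 𝕁 is due to Aguilera, Freund and Weiermann [AFW, Theorem 1.2]: over $\mathsf{ATR}_0^{\rm set}$, the totality of 𝕁 is equivalent to Π¹₁-comprehension. Their definition of 𝕁 uses set-theoretic ordinals.

Girard claimed the corresponding equivalence for Λ and sketched a proof [G2, vol. II]. According to [AFW], the details were apparently never worked out, and no definition of Λ in second-order arithmetic was made explicit.

Equivalences with Π¹₁-comprehension are known for other constructions:

- the collapsing orders $\vartheta(D)$ of Freund [F1, F2] and $\psi(D)$ of Freund and Rathjen [FR], over $\mathsf{RCA}_0$;
- a functorial fast-growing hierarchy, over $\mathsf{ACA}_0$, by Aguilera, Pakhomov and Weiermann [APW];
- increasing Goodstein sequences, by Uftring [U].

### New results

**Theorem A.** There are linear orders $\mathsf J(D,X)$ and $\mathsf L_D(X,Y)$, uniformly computable from a predilator $D$ and linear orders $X,Y$, with the following properties.

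1. $\mathsf{RCA}_0$ proves the recursion equations for 𝕁 and Λ in the form of isomorphisms (Propositions 3.1 and 5.2).
2. $\mathsf{ATR}_0^{\rm set}$ proves, for every dilator $D$, that the relation $\mathbb J(D,\gamma)\simeq\delta$ of [AFW] holds if and only if $\mathsf J(D,\gamma)\cong\delta$.
3. For a dilator $D$ and ordinals $x,y$, the order $\mathsf L_D(x,y)$ has type $\Lambda D(x,y)$.

**Theorem B.** The following are equivalent over $\mathsf{RCA}_0$.

1. Π¹₁-comprehension.
2. 𝕁 is total: $\mathsf J(D,X)$ is well founded for all dilators $D$ and well orders $X$.
3. $\mathsf J(D,0)$ is well founded for all dilators $D$.
4. Λ is total: $\mathsf L_D(X,Y)$ is well founded for all dilators $D$ and well orders $X,Y$.
5. $\mathsf L_D(1,0)$ is well founded for all dilators $D$.

More generally, let $B$ be a normal predilator with $B(0)\neq0$. Then $\Lambda^B$, as represented in Section 5, is total if and only if $B$ is a dilator and Π¹₁-comprehension holds.

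By Theorem A, the equivalence (1)⇔(2) is the theorem of [AFW] with the base theory lowered to $\mathsf{RCA}_0$. The equivalence (1)⇔(4) is Girard's claim.

A dilator is *weakly finite* if it maps finite orders to finite orders.

**Theorem C.** Over $\mathsf{ACA}_0$, each of the following is equivalent to Π¹₁-comprehension.

1. $\mathsf J(D,\omega)$ is well founded for all weakly finite dilators $D$.
2. $\mathsf L_D(1,\omega+1)$ is well founded for all weakly finite dilators $D$.

The proofs give explicit embeddings between our term systems and the orders $\vartheta(D)$ and $\psi(D)$. They rely on the known theorems about those orders, but not on the main theorem of [AFW].

## 2. Preliminaries

We work in $\mathsf{RCA}_0$ unless stated otherwise.

A *predilator* is a monotone functor $D$ on linear orders with natural finite supports, such that $p\in\operatorname{rng}D(f)$ iff $\operatorname{supp}p\subseteq\operatorname{rng}f$. It is coded as in [F3, §2]. It is a *dilator* if it preserves well-foundedness. We call the members of $\operatorname{supp}p$ the *parameters* of $p$. Each $p$ is uniquely a trace element applied to its parameters. A linear order is also regarded as a constant predilator.

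Products are ordered lexicographically, with the first coordinate dominant. The sum and the product of two well orders are well orders, provably in $\mathsf{RCA}_0$. We write $2^X$ and $\omega^X$ for the strictly and the weakly descending finite sequences in $X$. These are ordered lexicographically, and proper initial segments are smaller. A $\Sigma^0_1$ subset of a structure is turned into a set by pairing each element with its least witness.

A *labelled order* for $D$ is a linear order $T$ with an injection $\ell:T\to D(T)$ and a height function $T\to\mathbb N$, such that the parameters of $\ell(t)$ have smaller height than $t$. We call them the parameters of $t$ and think of $t$ as a term. Its *size* is $|t|=1+\sum_{a\in\operatorname{supp}\ell(t)}|a|$.

We use four known facts, all provable in $\mathsf{RCA}_0$.

**Fact 1** (Girard [G2, vol. I], Hirst [H]). $\mathsf{ACA}_0$ is equivalent to the statement that $2^X$ is well founded for every well order $X$. The same holds for $\omega^X$.

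**Fact 2** (Freund [F1], [F2, §4]). From a predilator $D$ one can compute a labelled order $\vartheta(D)$ in which $\ell$ is bijective and

$$\text{if }\ell(s)<\ell(t),\text{ then: }\quad s<t\iff\text{all parameters of $s$ are below }t.\tag{ϑ}$$

Π¹₁-comprehension implies that $\vartheta(D)$ is well founded for every dilator $D$.

**Fact 3** (Freund and Rathjen [FR, Definition 1.4, §2, Corollary 4.4], with $\nu=1$). From $D$ one can compute a labelled order $\psi(D)$ in which $\ell$ is an order embedding with range

$$\{p:\ \ell(a)<p\text{ for all }a\in\operatorname{supp}p\}.$$

Π¹₁-comprehension holds iff $\psi(D)$ is well founded for every dilator $D$.

In [FR] the inequality is required of all iterated parameters, which is equivalent by transitivity. That paper does not require dilators to be monotone. Monotonicity is automatic in $\mathsf{ACA}_0$ (see [F3, §2]), and we use the reversal in Fact 3 only after deriving $\mathsf{ACA}_0$. We identify each $t\in\psi(D)$ with $\ell(t)$.

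**Fact 4** (Girard [G1]; see [F3, Proposition 2.7, Theorem 2.11, Lemma 2.12]). The arguments of each trace element can be listed in an order of priority so that the following hold.

- Instances of the same trace element are compared lexicographically.
- For $\sigma\ne\tau$ there are a number $d=d(\sigma,\tau)=d(\tau,\sigma)$, at most both arities, and a sign $\varepsilon(\sigma,\tau)$. The first $d$ arguments of $\sigma$ and of $\tau$ stand in the same relative order. We have $\sigma(\vec a)<\tau(\vec b)$ iff $(a_i)_{i<d}$ is lexicographically below $(b_i)_{i<d}$, or these tuples agree and $\varepsilon(\sigma,\tau)=+$.
- With $d(\sigma,\sigma)=\infty$, we have $d(\rho,\tau)\ge\min(d(\rho,\sigma),d(\sigma,\tau))$.

### Frames

We use a version of Girard's dendroids. A *frame* is a countable forest with a distinguished set of terminal (childless) vertices, subject to the following conditions.

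- Every vertex lies on a path to a terminal vertex.
- The roots are linearly ordered, and so are the children of each vertex.
- Each nonterminal vertex of level $i$ carries a linear order $\prec$ on $\{0,\dots,i\}$, its *pattern*, which extends the pattern of its parent. Roots have level $0$.

A *node* over an order $Z$ is a string

$$u=(c_0,a_0,c_1,\dots,a_{i-1},c_i),$$

where $c_0,\dots,c_i$ is a path from a root, and the $a_k\in Z$ satisfy $a_k<a_l\iff k\prec l$. It is a *leaf* if $c_i$ is terminal. Put $u{\restriction}k=(c_0,a_0,\dots,c_k)$. Write $u\lhd v$ if the strings differ at some position and $u$ has the smaller entry at the first such position. The leaves, ordered by $\lhd$, form a predilator.

**Lemma 2.1.** Every predilator is isomorphic to the predilator of a frame computable from it. The frame is unique up to isomorphism.

*Proof.* The vertices of level $i$ are the classes of trace elements of arity at least $i$ under the equivalence relation $d(\sigma,\tau)>i$. Parents are given by inclusion. The class of an element of arity $i$ is a singleton, which we declare terminal. In any other class the first $i+1$ arguments have a common relative order, which is the pattern.

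For distinct siblings $c\ni\sigma$ and $c'\ni\tau$ of level $i$ we have $d(\sigma,\tau)=i$. Put $c<c'$ iff $\varepsilon(\sigma,\tau)=+$. Suppose that $\sigma,\sigma'\in c$ gave the signs $+$ and $-$. Then $\sigma(\vec a)<\tau(\vec b)<\sigma'(\vec a')$ whenever the first $i$ arguments agree. Over $\mathbb Q$ we can also arrange $a_i>a_i'$, which contradicts $d(\sigma,\sigma')>i$. So the sibling order is well defined. It is linear because $D(\mathbb Q)$ is. Fact 4 now says that $D(Z)$ is the order of leaves over $Z$.

For uniqueness, we recover a frame from its predilator. Terminal vertices correspond to trace elements. An argument precedes another iff raising it slightly gives a larger element than raising the other slightly. Two paths split at the least level $d$ such that agreement of the first $d$ arguments decides the comparison. ∎

We identify predilators with their frames. Sums are formed by placing forests side by side, and the connected components are the trees. A connected $E\neq1$ has a single root, which is nonterminal. The parameter $a_0$ of $p\in E(Z)$ is then its *lead*, and a smaller lead implies a smaller element. Separation of variables is given by

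$$\{E\}^Y(Z)=\{p\in E(Y+Z):\text{ the lead of $p$ is its largest parameter in }Y\}.$$

Only parameters from $Z$ count towards the support in $\{E\}^Y$. We have $\{E\}^Y=\sum_{y\in Y}E_y$, where $E_y$ consists of the elements with lead $y$.

Let $K_D(Z)$ be the set of all nodes over $Z$, where $u<v$ iff $u\lhd v$ or $u$ properly extends $v$. This is a predilator.

**Lemma 2.2.** If $D$ is a dilator, then so is $K_D$.

*Proof.* Let $Z^*=(Z+\{\infty\})\times(\omega+\omega+1)$ and identify $z\in Z$ with $(z,\omega+\omega)$. We embed $K_D(Z)$ into $D(Z^*)$ by a map $u\mapsto u^*$ that fixes the leaves.

If $u$ is not a leaf, the pattern of its last vertex prescribes an interval for the next parameter. Let $z\in Z+\{\infty\}$ be the upper end of this interval. Take $(z,\omega)$ as the next parameter and extend to a leaf $u^*$. This is possible because all intervals determined by the parameters chosen so far are infinite.

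Clearly $v\lhd u$ implies $v^*<u^*$. If $v$ properly extends $u$, then its next parameter is below $(z,\omega)$, so again $v^*<u^*$. ∎

## 3. A term system for 𝕁

Consider a path in the frame of $D$. For an index $l$ of its pattern, let $\beta(l)\le l$ be the least $k$ with $l\preceq k$. The fibres of $\beta$ are called *blocks*. Note that $\beta(l)<\beta(l')$ implies $l\prec l'$. A nonterminal vertex of level $i$ *opens a block* if $\beta(i)=i$. One separation of variables fixes the parameters of the first block, the next separation fixes those of the second block, and so on.

A *loose node* is defined like a node, except that the parameters need to respect $\prec$ only within each block. A *copy string* over $Z$ has the form $(v,*,s)$, where $s\in Z$ and $v$ is a loose node whose last vertex opens a block. The *stem* of $(v,*,s)$ is $v$, and a loose leaf is its own stem. Define a predilator

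$$G(Z)=X+\{\text{loose leaves and copy strings over }Z\}.$$

The strings are ordered lexicographically, with $*$ below all elements of $Z$.

Call $s\in\psi(G)$ *visible from* a loose node $v$ if $s\in X$ or the stem of $s$ is $\lhd\,v$. In this case $s$ is below every string that begins with $v$. By Fact 3, the following rules therefore produce elements of $\psi(G)$.

**Definition.** $\mathsf J(D,X)$ is the $\Sigma^0_1$ suborder of $\psi(G)$ whose elements, called *terms*, are generated as follows.

1. Every $x\in X$ is a term.
2. A loose leaf $v$ is a term if each of its parameters $a_l$ is a term visible from $v{\restriction}\beta(l)$.
3. A copy string $(v,*,s)$ with $v=(c_0,a_0,\dots,c_i)$ is a term if $s$ is a term visible from $v$ and $v$ has a *completion*. A completion consists of a path $c_0,\dots,c_i,\dots,c_n$ to a terminal vertex and terms $a_l$ for all $l<n$ with $\beta(l)<i$. These must extend the parameters of $v$ and respect $\prec$ within blocks, and each $a_l$ must be visible from $v{\restriction}\beta(l)$.

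A completion witnesses that $v$ names a nonzero component of an iterated separation of $D$.

**Proposition 3.1.** For all predilators and linear orders:

(a) $\mathsf J(0,X)=X$ and $\mathsf J(1,X)\cong X+1$.

(b) $\mathsf J(D,X)$ is an initial segment of $\mathsf J(D+D',X)$, and $\mathsf J(D+D',X)\cong\mathsf J(D',\mathsf J(D,X))$.

(c) If $I\ne0$ has no maximum, then $\mathsf J(\sum_{i\in I}D_i,X)=\bigcup_{j\in I}\mathsf J(\sum_{i<j}D_i,X)$.

(d) If $E\ne1$ is connected, then $\mathsf J(E,X)\cong X+\mathsf J(\{E\}^X,X)$.

In particular, $\mathsf J(D+E,X)\cong A+\mathsf J(D+\{E\}^A,X)$ for $A=\mathsf J(D,X)$.

*Proof.* Part (a) is immediate.

(b) Any term visible from a node with root in $D$ lies in $X$ or has its root in $D$. So these terms form an initial segment, which is generated by the rules for $\mathsf J(D,X)$. All of them are visible from every node with root in $D'$. If we treat them as atoms, the rules and the lexicographic comparisons for the remaining terms become those of $\mathsf J(D',\mathsf J(D,X))$.

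(c) Every term outside $X$ has its root in some $D_i$, so the proof of (b) applies.

(d) Let $c_0$ be the root. The terms visible from $(c_0)$ are exactly the elements of $X$. Hence the terms $((c_0),*,x)$ form a copy of $X$, which lies above $X$ and below all other terms. They are visible from no node, so they never occur in the generation of another term. It suffices to show that removing them leaves an order isomorphic to $\mathsf J(\{E\}^X,X)$ over $X$.

An element of $\{E\}^X(Z)$ is a leaf of $E$ whose first block lies in $X$ and whose other parameters $z_0,\dots,z_{m-1}$ lie in $Z$. Cut the leaf at these parameters, to write it as $(d_0,z_0,\dots,z_{m-1},d_m)$ with strings $d_j$. Take the sequences $(d_0,\dots,d_j)$ that arise in this way as vertices of level $j$. Order siblings lexicographically; no sibling is a proper initial segment of another. Restrict the patterns to the indices outside the first block. This is a frame for $\{E\}^X$, and its blocks are the remaining blocks of $E$.

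Apply the same cutting recursively to terms. It preserves lexicographic comparisons, and hence visibility. In rules 2 and 3 for $E$, the conditions on the first block say that this block is filled from $X$ along a path to a terminal vertex. Such a filled path is exactly a terminal vertex of the new frame. The conditions on the other blocks are then rules 2 and 3 for the new frame. By induction on derivations, cutting and concatenation are mutually inverse isomorphisms.

The last assertion follows from (b) and (d). ∎

**Proof of Theorem A(2).** In $\mathsf{ATR}_0^{\rm set}$ the map $(D,\gamma)\mapsto\mathsf J(D,\gamma)$ is a primitive recursive set function, since it is built by recursions of length $\omega$.

By [AFW, Definition 4.1], $\mathbb J(D,\gamma)\simeq\delta$ means that $\mathbb J(D,\gamma)\simeq^\eta_\xi\delta$ holds for some $\eta,\xi$. The latter relation is defined by the four clauses for 𝕁, under the side conditions $\delta<\eta$ and $\operatorname{otp}D(\omega^{1+\eta})<\xi$. Fix $\gamma,\eta,\xi$ and consider the following property of $D$:

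$$\operatorname{otp}D(\omega^{1+\eta})<\xi\ \Longrightarrow\ \forall\delta<\eta\ \big(\mathbb J(D,\gamma)\simeq^\eta_\xi\delta\iff\mathsf J(D,\gamma)\cong\delta\big).$$

This property is primitive recursive, because order types below a given bound are [AFW, Lemma 2.3]. By guarded induction [AFW, Theorem 3.15], we may assume it for the predecessors of $D$ with separation parameter below $\eta$. These inherit the bound $\xi$ [AFW, Lemma 3.12].

By Proposition 3.1, both sides of the equivalence obey the same four clauses. In each clause, all auxiliary values are at most $\delta$. This gives the induction step. Finally, for given $D$ and $\delta$, axiom beta provides suitable $\eta$ and $\xi$. ∎

**Lemma 3.2.** If $D$ is a dilator and $X$ is a well order, then $G$ is a dilator.

*Proof.* We embed $G(Z)$ into $X+K_D(\omega\times2\times Z)$. Replace each parameter $a_l$ of a stem by $(\beta(l),1,a_l)$, which turns the stem into a node. In a copy string whose stem ends with $c_i$, replace $*,s$ by the parameter $(i,0,s)$, followed by a fixed child of $c_i$. The direction of the first difference between two strings is preserved. Now apply Lemma 2.2. ∎

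## 4. Embedding ψ into 𝕁

An element of $\psi(D)$ is a leaf $t=(c_0,a_0,\dots,c_m)$ over $\psi(D)$ with all $a_i<t$. Call $t$ *strict* if each $a_i$ is strict and satisfies $a_i\lhd t{\restriction}i$. Let $S(D)$ be the suborder of strict elements.

**Lemma 4.1.** $S(D)$ embeds into $\mathsf J(D,0)$.

*Proof.* Let $t$ be strict and $k=\beta(l)$. From $a_l\le a_k\lhd t{\restriction}k$ we get $a_l\lhd t{\restriction}k$. By induction on size, the nested string $t$ is generated by rule 2. Both orders are lexicographic. ∎

Let $D^\sharp$ be the frame whose paths are $(c_0,n_0),\dots,(c_i,n_i)$, where $c_0,\dots,c_i$ is a path of $D$ and $n_0,\dots,n_i\in\omega$. Siblings are ordered lexicographically. Patterns and terminal vertices are inherited from $D$.

A leaf of $D^\sharp$ with underlying leaf $u$ gives the descending sequence of the pairs $(u{\restriction}i,n_i)$. This embeds $D^\sharp(Z)$ into $2^{K_D(Z)\times\omega}$. Hence $\mathsf{ACA}_0$ proves that $D^\sharp$ is a dilator if $D$ is one.

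**Proposition 4.2.** $\psi(D)$ embeds into $S(D^\sharp)$.

*Proof.* Let $u$ be a node over $\psi(D)$ that is not a leaf. For $a\in\psi(D)$, define by recursion on size

$$n(u,a)=\begin{cases}n(u,b)+1&\text{if $a$ begins with $u$ followed by the parameter }b,\\0&\text{if $a$ does not extend }u.\end{cases}$$

We first show:

$$\text{if $a\le a'<t$ and $t$ extends $u$, then }n(u,a)\le n(u,a').\tag{1}$$

This is trivial unless $a$ extends $u$. In that case $a'$ extends $u$ as well, since it lies between two extensions of $u$. The next parameters $b,b'$ of $a,a'$ satisfy $b\le b'<a'<t$. So (1) follows by induction on $|a|$.

For $t=(c_0,a_0,\dots,c_m)$, define the nested string

$$t^\sharp=\big((c_0,n_0),a_0^\sharp,\dots,a_{m-1}^\sharp,(c_m,0)\big)\quad\text{with}\quad n_i=n(t{\restriction}i,a_i).$$

We show by induction on $|s|+|t|$ that $s<t$ implies $s^\sharp<t^\sharp$ lexicographically.

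- If $s$ and $t$ first differ at vertex $i$, then so do $s^\sharp$ and $t^\sharp$, in the same direction.
- Suppose they first differ at parameter $i$. By (1), the number $n_i$ for $s$ is at most that for $t$. If it is smaller, the comparison is decided at vertex $i$. Otherwise it is decided at parameter $i$, by the induction hypothesis.

In particular, the parameters of $t^\sharp$ respect the pattern.

It remains to prove $a_i^\sharp\lhd t^\sharp{\restriction}i$. We have $a_i<t$, and $a_i$ is not a parameter of itself. So $a_i$ and $t$ first differ no later than at parameter $i$. If they differ earlier, the two cases above give the claim.

Otherwise $a_i$ begins with $u=t{\restriction}i$, followed by some $b$. Then vertex $i$ of $a_i^\sharp$ is $(c_i,n(u,b))$, while vertex $i$ of $t^\sharp$ is $(c_i,n(u,b)+1)$. All earlier entries agree, so the claim holds again. By induction on size and Fact 3, we get $t^\sharp\in S(D^\sharp)$. ∎

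## 5. A term system for Λ

Let $T$ be a labelled order for $D$. Identify $T$ with the first summand of $T+T$. For $p\in D(T)$ and $a\in\operatorname{supp}p$, let $p^{\uparrow a}\in D(T+T)$ result from $p$ by moving all parameters $\ge a$ to the second summand. Call $p$ *regular* if

$$\ell(a)>p^{\uparrow a}\quad\text{for all }a\in\operatorname{supp}p.$$

A *system* for $D$ is a labelled order that satisfies (ϑ) and has only regular labels. It is *full* if every regular element is a label.

**Definition.** $\Theta(D)$ is the suborder of $\vartheta(D)$ consisting of the terms all of whose subterms, including the term itself, have regular labels.

This suborder is decidable, and it is a full system for $D$.

**Lemma 5.1.** Let $T$ be a system for $D$, and let $\eta:D\Rightarrow D'$ be a natural transformation. There is a unique embedding $g:T\to\Theta(D')$ with $\ell(g(t))=\eta(D(g)(\ell(t)))$. If $T$ is full and $\eta$ is the identity, then $g$ is an isomorphism.

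*Proof.* The equation defines $g:T\to\vartheta(D')$ by recursion on size. We use a default value if $g$ is not increasing on the parameters of $t$.

We show by induction on $|s|+|t|$ that $g$ preserves the comparison of $s$ and $t$. We may assume $\ell(s)<\ell(t)$. By the induction hypothesis, $g$ is increasing on the union of the two sets of parameters. So the default is not used, and $\ell(g(s))<\ell(g(t))$. Now apply (ϑ) in both orders, together with the induction hypothesis for the pairs $a,t$ with $a$ a parameter of $s$. This gives $s<t\iff g(s)<g(t)$.

An embedding that commutes with labels preserves and reflects regularity, so $g$ maps into $\Theta(D')$. Uniqueness follows by induction on size.

For surjectivity, suppose that all parameters of $t'\in\Theta(D)$ lie in the range of $g$. Then $\ell(t')=D(g)(p)$ for a regular $p$. If $T$ is full, then $p=\ell(t)$ for some $t$, and $t'=g(t)$. ∎

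Thus $\Theta$ is a functor. For $D\subseteq D'$, the order $\Theta(D)$ consists of the terms of $\Theta(D')$ built from trace elements of $D$. Since terms are finite, $\Theta$ preserves direct limits and pullbacks.

Put $F_D(Y)=\Theta(D+Y)$, and write $\bar y$ for the term with label $y\in Y$. By (ϑ), the map $y\mapsto\bar y$ is an embedding.

**Proposition 5.2.** For all predilators and linear orders:

(a) $F_X(Y)\cong X+Y$ for constant $X$.

(b) The initial segment of $F_D(Y)$ below $\bar y$ is $F_D(\{z\in Y:z<y\})$.

(c) $F_{D+D'}(Y)\cong F_D(F_{D'}(Y))$. The terms $\bar u$ with $u\in F_{D'}(Y)$ correspond to the terms with label in $D'+Y$.

(d) If $I\ne0$ has no maximum, then $F_{\sum_{i\in I}D_i}(Y)=\bigcup_{j\in I}F_{\sum_{i<j}D_i}(Y)$.

(e) If $E\neq1$ is connected, then $F_E(Y)\cong F_{E'}(0)$ for $E'=\sum_{y\in Y}(1+E_y)$.

*Proof.* Part (a) follows from (ϑ), and (d) holds because terms are finite. For (b), induction on $t$ and (ϑ) show that $t<\bar y$ iff all constants from $Y$ that occur in $t$ are below $y$.

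(c) Let $U$ be the set of terms of $T=\Theta(D+D'+Y)$ with label in $D'+Y$. By regularity, $U$ is closed under taking parameters. So it is a full system for $D'+Y$, and $U\cong F_{D'}(Y)$.

Relabel each $u\in U$ by the constant $u$ of the predilator $D+U$. Regularity of elements of $D(T)$ is unchanged. Condition (ϑ) is unchanged for $s\notin U$ and trivial for $s\in U$. So $T$ becomes a full system for $D+U$, and Lemma 5.1 applies.

(e) Let $T=\Theta(E')$. We relabel $T$ as a full system for $E+Y$. Write $m_y$ for the element of the $y$-th summand $1$ of $E'$. In this part, $\bar y\in T$ denotes the term with label $m_y$, and we call it a *marker*. By (ϑ),

$$m_y<\ell(t)\ \Longrightarrow\ \bar y<t.\tag{2}$$

Call $p\in E_y(T)\subseteq E(Y+T)$ *high* if all its parameters from $T$ exceed $\bar y$. A regular $p$ is high, by (2) and $\ell(a)>p^{\uparrow a}>m_y$. For high $p$, let $p^\circ\in E(T)$ result from replacing each parameter $z\in Y$ by $\bar z$.

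The map $p\mapsto p^\circ$ preserves the order. For different leads this holds because the leads decide the comparison. For equal leads it holds because the replacement is increasing on the union of the parameters. The range of the map consists of those $q\in E(T)$ whose parameters up to and including the lead are all markers. The same construction applies over $T+T$, and $(p^{\uparrow a})^\circ=(p^\circ)^{\uparrow a}$ for parameters $a\in T$ of $p$.

Define $\ell'(\bar y)=y$, and $\ell'(t)=\ell(t)^\circ$ for all other $t$. If $\ell(t)\in E_y(T)$, then the new parameters of $t$ are $\bar y$ and possibly some smaller markers. Markers have no parameters, so there is still a height function.

*Condition (ϑ).* Let $\ell'(s)<\ell'(t)$. The case where $s$ is a marker is trivial, so let $\ell(s)\in E_y(T)$.

- Suppose that $t$ is not a marker, or that $t=\bar z$ with $z>y$. Then $m_y<\ell(s)<\ell(t)$. By (2), the new parameters of $s$ lie below $t$. So (ϑ) for $\ell'$ follows from (ϑ) for $\ell$.
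- Suppose that $t=\bar z$ with $z\le y$. Then $t<s$ by (2), and $s$ has the new parameter $\bar y\ge t$. So both sides of (ϑ) are false.

*Regularity and fullness.* Let $q\in E(T)$. If a parameter $a$ is at most the lead of $q$, then $q^{\uparrow a}$ exceeds all of $E(T)$. In this case $\ell'(a)>q^{\uparrow a}$ says that $a$ is a marker. These conditions together say that $q=p^\circ$ for a high $p$, say $p\in E_y(T)$.

For the other parameters $a$ of $q$ we claim

$$\ell'(a)>q^{\uparrow a}\iff\ell(a)>p^{\uparrow a}.$$

If $a=\bar z$, then $z>y$ and both sides hold. Otherwise the claim holds because $(\cdot)^\circ$ preserves the order. So $q$ is regular for $\ell'$ iff $q=p^\circ$ for some $p$ that is regular for $\ell$. Hence $(T,\ell')$ is a full system for $E+Y$. ∎

### The base function

A predilator $B$ is *normal* if it comes with natural embeddings $\mu:Z\to B(Z)$ such that $p<\mu(z)$ iff all parameters of $p$ are below $z$ (see [FR2]). Examples are $X+Z$, $2^Z$ and $\omega^Z$. Let $C(Z)=B(Z)\setminus\operatorname{rng}\mu$. This is a predilator, as we have removed the instances of one trace element.

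**Lemma 5.3.** $F_C(Y)\cong B(Y)$.

*Proof.* Label $T=B(Y)$ by $\ell(\mu(y))=y$, and by $\ell(p)=C(\mu)(p)$ for $p\in C(Y)$. For $t=\mu(y)$, condition (ϑ) follows from normality. For $s<t$ in $C(Y)$ both sides of (ϑ) hold, because $y\in\operatorname{supp}s$ implies $\mu(y)\le s$.

For $q\in C(T)$, normality shows that each $q^{\uparrow a}$ exceeds all of $C(T)$. So $q$ is regular iff all its parameters lie in $\operatorname{rng}\mu$. Thus $T$ is a full system for $C+Y$. ∎

Define

$$(C*D)(Z)=\{(p,q)\in D(Z)\times C(Z):\text{ all parameters of $p$ are below all parameters of }q\}.$$

**Definition.** $\mathsf L^B_D(Y)=\Theta(C*D+Y)$. We say that $\Lambda^B$ is *total* if this order is well founded for all dilators $D$ and well orders $Y$. For $B(Z)=X+Z$ we obtain

$$\mathsf L_D(X,Y)=\Theta(D\times X+Y).$$

We have $C*1\cong C$ and $C*\sum_iD_i\cong\sum_iC*D_i$. For $C\ne0$, the frame of $C*D$ arises by putting the forest of $C$ in place of each terminal vertex of $D$, with the new indices $\prec$-above the old ones. So if $E\ne1$ is connected, then $C*E$ is connected and different from $1$, and $(C*E)_y\cong C*E_y$. Proposition 5.2 and Lemma 5.3 therefore give the equations (Λ) as isomorphisms. We now check this on order types, which proves Theorem A(3).

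**Proposition 5.4** (ZFC). For a normal dilator $B$ and a dilator $D$, the order $\mathsf L^B_D(y)$ has type $\Lambda^B_D(y)$.

*Proof.* For any dilator $D$, the order $F_D(y)$ is well founded by Fact 2, since a descending sequence would involve only countably many trace elements. Let $f_D(y)$ be its type.

By Proposition 5.2(b), the term $\bar z$ has position $f_D(z)$ in $F_D(y)$. Since terms are finite, $f_D$ is a normal function. By (a) and (c), we have $f_0=\mathrm{id}$, $f_1(y)=1+y$ and $f_{D+D'}=f_D\circ f_{D'}$.

Let $D=\sum_{i<\lambda}D_i$ for a limit $\lambda$, and let $\nu<\lambda$. By (b) and (c), the values of $f_{\sum_{i<\nu}D_i}$ below $f_D(y)$ are the positions of the terms with label in $\sum_{i\ge\nu}D_i+y$. The terms that have this property for all $\nu$ are the $\bar z$ with $z<y$. So $f_D$ enumerates the intersection of the ranges. By induction on the length of the sum, $f_{\sum_iD_i}=\prod_if_{D_i}$ holds for arbitrary dilators $D_i$.

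Hence the functions $f_{C*D}$ satisfy the second equation of (Λ). They satisfy the first by Lemma 5.3. For $C\ne0$, part (e) gives the third:

$$f_{C*E}(y)=f_{\sum_{z<y}(1+C*E_z)}(0)=\Big(\prod_{z<y}(1+f_{C*E_z})\Big)(0).$$

For $C=0$, all three expressions equal $y$. The equations (Λ) determine $\Lambda^B$ by Girard's induction on dilators. ∎

## 6. Embedding ψ into Λ

In $S(D)$, the parameters of a term have smaller labels than the term. Regularity demands that they have larger labels. We resolve this by making auxiliary copies of the parameters, which are small in the order but have large labels.

We use three letters $\downarrow,\leftarrow,\bullet$, read as "down", "left" and "stop". Let $\mathbf 3$ be the order ${\downarrow}<{\leftarrow}<\bullet$, and put

$$D^\dagger(Z)=2^{K_D(Z)\times\mathbf 3}\times Z.$$

By Fact 1 and Lemma 2.2, $\mathsf{ACA}_0$ proves that $D^\dagger$ is a dilator if $D$ is one.

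**Proposition 6.1.** $S(D)$ embeds into a system $H$ for $D^\dagger+1$, and hence into $\Theta(D^\dagger+1)$.

*Proof.* Write $S=S(D)$. Call a node $w$ over $S$ *strict* if its parameters satisfy $a_i\lhd w{\restriction}i$. The strict leaves are the elements of $S$. Together with the empty string, the strict nodes form a tree under extension. For $u$ in this tree put

$$A_u=\{s\in S:s\lhd u\}.$$

If $w$ is a child of $u$, then all parameters of $w$ lie in $A_u$. Moreover $A_u$ is an initial segment of $A_w$, and $A_w\setminus A_u$ consists of the elements of $S$ that begin with a sibling $w'\lhd w$.

**The order $H$.** A *walk* is a sequence $(w_1,\epsilon_1)\dots(w_k,\epsilon_k)$ of nonempty strict nodes and letters, such that $w_1$ is a child of the empty string and, for each $i<k$,

- either $\epsilon_i={\downarrow}$ and $w_{i+1}$ is a child of $w_i$,
- or $\epsilon_i={\leftarrow}$ and $w_{i+1}\lhd w_i$ is a sibling of $w_i$.

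The nodes of a walk descend in $K_D(S)$. A walk is *closed* if it ends with $\bullet$. All other walks, including the empty one, are *open*.

Let $H$ consist of a least element $o$ and the closed walks, ordered lexicographically. Entries are compared first by their nodes and then by their letters, where we now use the order

$${\leftarrow}<\bullet<{\downarrow}.$$

Note that this differs from the order $\mathbf 3$.

If $s\in S$ properly extends $u$, let $v_1,\dots,v_m=s$ be the successive nodes after $u$ on the way to $s$, and put

$$r(u,s)=(v_1,\downarrow)\dots(v_{m-1},\downarrow)(v_m,\bullet).$$

This is increasing in $s$. Taking $u$ empty, we obtain an embedding of $S$ into $H$.

**Auxiliary copies.** For each open walk $h$ we define a node $u(h)$, an element $b(h)\in H$ and a map $e_h:A_{u(h)}\to H$.

- For the empty walk, $u(h)$ and $e_h$ are empty and $b(h)=o$.
- For $h(w,\leftarrow)$, the data are the same as for $h$.
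- For $h'=h(w,\downarrow)$, put $u(h')=w$ and $b(h')=h(w,\bullet)$. Let $e_{h'}$ extend $e_h$ by
$$e_{h'}(s)=h\,(w,\leftarrow)\,r(u(h),s)\quad\text{for }s\in A_w\setminus A_{u(h)}.$$

In any walk, the node that follows an initial segment $h$ is a child of $u(h)$. The parameters of this node and of all nodes in $h$ lie in $A_{u(h)}$.

By induction on $h$, the map $e_h$ is an embedding and

$$e_h(s)<b(h)<x\quad\text{for all $s\in A_{u(h)}$ and all closed walks $x$ extending }h.\tag{3}$$

Indeed, consider the step to $h(w,\downarrow)$. The new values extend $h$, so they exceed $b(h)$ and hence the old values. They lie below $h(w,\bullet)$, which in turn lies below all extensions of $h(w,\downarrow)$. It also follows that $b(h)\le b(h')$ whenever $h'$ extends $h$.

**Labels.** Let $\ell(o)$ be the top element of $D^\dagger+1$. For a closed walk $x=(w_1,\epsilon_1)\dots(w_k,\epsilon_k)$, write $x=g(w_k,\bullet)$ and put

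$$\ell(x)=\Big(\big\langle(e_gw_1,\epsilon_1),\dots,(e_gw_k,\epsilon_k)\big\rangle,\ b(g)\Big)\in D^\dagger(H).$$

Here $e_g$ is applied to the parameters of each node. By (3), $b(g)$ is the largest parameter of $x$, and $b(g)<x$.

Suppose that distinct closed walks $x,y$ have longest common initial segment $h$, followed by $(w,\epsilon)$ and $(w',\epsilon')$ respectively. In both labels, the entries up to this point are translated by $e_h$. Hence

$$\ell(x)<\ell(y)\iff w\lhd w',\ \text{ or }\ w=w'\text{ and }\epsilon<\epsilon'\text{ in }\mathbf 3.\tag{4}$$

In particular, $\ell$ is injective. We check the three remaining conditions on a system.

**Heights.** For a node $w$ put $|w|=1+\sum_{a\in\operatorname{supp}w}|a|$. Give $o$ height $0$, and give $x$ as above height $\sum_{i\le k}2^{|w_i|}$.

The parameter $b(g)$ is $o$, or it has nodes $w_1,\dots,w_j$ with $j<k$. So it has smaller height than $x$.

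Any other parameter is $e_g(s)$ for a parameter $s$ of some $w_i$. Its nodes are $w_1,\dots,w_j$ for some $j<i$, followed by distinct initial segments of $s$. These segments have distinct sizes, all at most $|s|<|w_i|$. So they contribute less than $2^{|w_i|}$, and the height is again smaller.

**Condition (ϑ).** Let $\ell(x)<\ell(y)$, where $x=g(w_k,\bullet)$. We must show that $x<y\iff b(g)<y$. The forward direction holds because $b(g)<x$.

For the converse, we assume $y<x$ and show $y\le b(g)$. This is clear for $y=o$. Otherwise use the notation of (4). The order of $H$ and the order of labels disagree on $x,y$. This forces $w=w'$, $\epsilon={\downarrow}$ and $\epsilon'\in\{\leftarrow,\bullet\}$. Therefore

$$y\le h(w,\bullet)=b\big(h(w,\downarrow)\big)\le b(g).$$

**Regularity.** Let $a$ be a parameter of $x$. If $a=o$, its label is the top element and there is nothing to prove. Otherwise, by construction, $x$ has an initial segment $h(w,\downarrow)$ such that $a$ begins with $h(w,\leftarrow)$ or equals $h(w,\bullet)$.

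By (3), all values of $e_h$ are below $a$. So they are not moved in $\ell(x)^{\uparrow a}$, which still begins with the $e_h$-translation of $h(w,\downarrow)$. The label $\ell(a)$ begins with the same entries, except that the last letter is $\leftarrow$ or $\bullet$. Both exceed $\downarrow$ in $\mathbf 3$, so $\ell(a)>\ell(x)^{\uparrow a}$.

Thus $H$ is a system for $D^\dagger+1$. It embeds into $\Theta(D^\dagger+1)$ by Lemma 5.1. ∎

Combining Lemma 4.1 with Propositions 4.2 and 6.1, we obtain computable embeddings

$$\psi(D)\hookrightarrow\mathsf J(D^\sharp,0)\qquad\text{and}\qquad\psi(D)\hookrightarrow\Theta\big((D^\sharp)^\dagger+1\big)\tag{5}$$

for every predilator $D$, provably in $\mathsf{RCA}_0$.

## 7. Proofs of Theorems B and C

**Proof of Theorem B.** Assume Π¹₁-comprehension. Then $\mathsf J(D,X)\subseteq\psi(G)$ is well founded by Lemma 3.2 and Fact 3. If $B$ is a normal dilator, then $C*D+Y$ is a dilator. So $\mathsf L^B_D(Y)\subseteq\vartheta(C*D+Y)$ is well founded by Fact 2. This proves statements 2 and 4, and the totality of $\Lambda^B$. Statements 3 and 5 are special cases of 2 and 4.

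*The reversal for 𝕁.* Assume statement 3. We first derive $\mathsf{ACA}_0$. Let $X$ be a well order and put $D(Z)=1+X\times Z$. Then

$$D^\sharp(Z)\cong\omega+X\times\omega\times Z\times\omega,$$

so $D^\sharp$ is a dilator, provably in $\mathsf{RCA}_0$. By (5), $\psi(D)$ is well founded.

The order $\omega^X$ embeds into $\psi(D)$: send the empty sequence to the constant, and send any other sequence to the pair of its first entry and the image of its tail. This is legitimate because the tail of a weakly descending sequence is smaller than the sequence. Fact 1 now yields $\mathsf{ACA}_0$.

It follows that $D^\sharp$ is a dilator for every dilator $D$. By (5), $\psi(D)$ is well founded, and Fact 3 yields Π¹₁-comprehension.

*The reversal for Λ.* Let $B$ be a normal predilator with $B(0)\ne0$. Assume that $\mathsf L^B_D(0)$ is well founded for every dilator $D$. For $B(Z)=1+Z$ this is statement 5.

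Choose $q\in C(0)=B(0)$. The maps $p\mapsto(p,q)$ form a natural transformation $D\Rightarrow C*D$. By Lemma 5.1, $\Theta(D)$ is well founded for every dilator $D$.

Again we first derive $\mathsf{ACA}_0$. For a well order $X$, we make $2^X$ into a system for the dilator $Z\mapsto X\times Z+1$. Label the empty sequence by the top element, and label $s^\frown x$ by $(x,s)$. The height of a sequence is its length.

The labels are regular, because $s$ is empty or ends with an entry above $x$. Every sequence strictly between $s$ and $s^\frown x$ ends with an entry below $x$, so its label is smaller than that of $s^\frown x$. This gives (ϑ). By Lemma 5.1, $2^X$ is well founded, and Fact 1 yields $\mathsf{ACA}_0$.

It follows that $(D^\sharp)^\dagger+1$ is a dilator for every dilator $D$. By (5) and Fact 3, Π¹₁-comprehension holds. Finally, if $\Lambda^B$ is total, then $B\cong\mathsf L^B_1$ is a dilator. ∎

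**Proof of Theorem C.** The forward directions follow from Theorem B. For the reversals we pad terms with additional parameters; a reduction to weakly finite dilators also appears in [APW].

Given a dilator $D$, number its terminal vertices injectively. Form $\hat D$ by extending the terminal vertex with number $n$ by a path with $n$ further parameters, each smaller than all earlier ones. Then $\hat D(Z)$ is a suborder of $D(Z)\times2^Z$, so $\hat D$ is a dilator in $\mathsf{ACA}_0$. It is weakly finite, since $\hat D(m)$ involves only terminal vertices with number at most $m$. Filling the new places with $n-1,\dots,0$ gives embeddings

$$D(Z)\ni p\mapsto\hat p\in\hat D(\omega+Z),$$

which are natural in $Z$.

Applied recursively, this padding embeds $S(D)$ into $\mathsf J(\hat D,\omega)$. Indeed, the new parameters lie in $\omega$, so they are visible from every node and lie below all other terms. The old parameters are visible as in Lemma 4.1. Apply this with $D^\sharp$ in place of $D$. By Proposition 4.2 and Fact 3, statement 1 implies Π¹₁-comprehension.

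For statement 2, take the system $H$ from Proposition 6.1. We make $\omega+H$ into a system for $\widehat{D^\dagger}+\omega+1$. Label $n\in\omega$ by the constant $n$, label $o$ by the top element, and label a closed walk $x$ by $\widehat{\ell(x)}$. The elements of $\omega$ get height $0$.

The new parameters have labels above all of $\widehat{D^\dagger}$, and padding commutes with ${\uparrow}a$ for $a\in H$. So all labels are regular.

Condition (ϑ) is unchanged for $s,t\in H$, since the new parameters lie below $H$. It is trivial for $s\in\omega$. If $s$ is a closed walk and $t\in\omega$, then both sides fail, because $s$ has a parameter in $H$.

By Lemma 5.1, $S(D)$ embeds into $\mathsf L_{\widehat{D^\dagger}}(1,\omega+1)$. Apply this with $D^\sharp$ in place of $D$, and conclude by Proposition 4.2 and Fact 3. ∎
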